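\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\Po}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\si}{\sigma}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\vir}{^{\mathrm{vir}}}
\newcommand{\vloc}{^{\mathrm{vir}}_{\mathrm{loc}}}
\newcommand{\bul}{^{\bullet}}
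\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spec}{Spec}

\title{Localizing virtual cycles by splitting Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the cosection localization theorem of Kiem and Li,
for meromorphic cosections on Deligne--Mumford stacks, including deformation
invariance. The Chow group of the kernel cone-stack is the direct sum of the
Chow groups of the degeneracy locus and of its complement, and the localized
Gysin map is the first projection.
\end{abstract}
\maketitle

\section{Introduction}

The virtual cycle of a moduli space is often carried by a small part of that
space. Kiem and Li found a general cause for this in cosections of the
obstruction sheaf, and their theorem is now a standard tool in Gromov--Witten
and Donaldson--Thomas theory. The purpose of this paper is to simplify its
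proof.

\begin{theo}[Localization by cosection {\cite[Theorems 1.1, 5.1, 5.2]{KL}}]
\label{main}
Let $\cM$ be a Deligne--Mumford stack with a perfect obstruction theory, either
absolute or relative to a smooth Artin stack. Let $U\subset\cM$ be open, let
$\si:\Ob_\cM|_U\to\cO_U$ be surjective, and put $\cM(\si)=\cM\setminus U$. There
is a canonical class
$$[\cM]\vloc\in A_*\cM(\si)$$
whose push-forward to $\cM$ is $[\cM]\vir$. It is deformation invariant, in the
sense of Theorem \ref{deform}.
\end{theo}

As in \cite{KL}, there are two steps. Let $\pi:\bE\to\cM$ be the bundle stack of
the obstruction theory. We regard $\si$ as a function on $\bE|_U$ and form the
kernel cone-stack
$$\bE(\si)=\bE|_{\cM(\si)}\cup\{\si=0\}\subset\bE.$$
One step shows that the intrinsic normal cone is supported in $\bE(\si)$. The
other, which is the main construction, produces a localized Gysin map
$A_*\bE(\si)\to A_*\cM(\si)$.

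Kiem and Li define this map on each prime cycle, after choosing a proper cover,
a vector bundle surjecting onto the obstruction sheaf, and a blow-up that
regularizes $\si$. They then check independence of these choices and invariance
under rational equivalence. The most economical treatments we know are due to
Kiem and Park. In \cite[\S5]{KP1} they obtain the map, in the quasi-projective
setting, from the exact sequence of a blow-up. In \cite[\S2]{KP2} they pass from
vector bundles to complexes on quasi-projective schemes by resolutions, and then
to separated Deligne--Mumford stacks by Chow's lemma. For a regular cosection of
a vector bundle, Kim and Oh \cite{KO} express the map through the localized
Chern character of a $2$-periodic Koszul complex.

Instead of constructing the map, we compute its source. For an integral closed
substack $B\subset U$ with closure $\overline B\subset\cM$, let $\theta[B]$ be
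the divisor of the rational function $\si$ on $\bE|_{\overline B}$. This cycle
lies in $\bE(\si)$.

\begin{prop}[Splitting]\label{split}
Let $\bE$ be any bundle stack of rank $r$ on $\cM$, and let $\si$ be a surjective
cosection of $\bE|_U$. Then
$$A_k\cM(\si)\oplus A_{k+1}U\lra A_{k+r}\bE(\si),\qquad
(a,b)\longmapsto\pi^*a+\theta(b),$$
is an isomorphism.
\end{prop}

The proof is one observation: $\theta$ splits the long exact localization
sequence of the pair $\bE|_{\cM(\si)}\subset\bE(\si)$. The localized Gysin map
is then the projection to $a$. No choices are made, and no blow-up, proper cover
or global resolution is needed. Poles of $\si$ require no separate treatment.
The compatibilities of the map are checked on $\pi^*$ and $\theta$, where they
are formal. Deformation invariance reduces to an identity between normal cones
that does not involve $\si$, so the second cone reduction used in
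\cite[Lemma 5.3]{KL} and \cite[Theorem 2.6]{CKL} is not needed either.

The tool that makes this possible is Rost's complex \cite{Rost}, which continues
the divisor map to the left by Milnor $K$-groups. We quote only its basic
properties for schemes, and prove what we need for stacks. Such complexes were
used on stacks by Gillet \cite{Gillet}, and they already enter Kresch's
construction of the ordinary Gysin map of a bundle stack \cite[\S4]{Kr2}.

Several other ideas are borrowed. Splitting a localization sequence by
multiplying with a unit and taking a residue is a standard device in Milnor
$K$-theory. Our cone reduction is a condensed form of the arc argument of
\cite[\S4]{KL}, which is traced there to Okounkov and Pandharipande. Equation
\eqref{vistoli} is a case of Vistoli's rational equivalence \cite{Vistoli},
proved by commuting two divisors as in \cite{Kr1,KKP}. We have not seen
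Proposition \ref{split} stated or used for this purpose. Its closest relatives
are Jiang's Cayley trick for Chow groups \cite[Theorem 3.1]{Jiang}, which
concerns a projectivized kernel and a regular section, and Davison's dimensional
reduction in cohomology \cite[Theorem A.1]{Davison}.

Section 2 sets up cycle complexes. Section 3 proves Proposition \ref{split},
Section 4 reduces the cone, and Section 5 proves Theorem \ref{main}. The
Appendix, which the proof does not use, shows that our class is the one defined
in \cite{KL}.

\medskip
\noindent{\bf Notation}: Stacks are algebraic, quasi-separated and of finite
type over $\CC$. Deligne--Mumford (DM) stacks have separated diagonal, as in
\cite{LMB}, but need not be separated. As in \cite{KL}, $A_*X$ is the group of
$\QQ$-cycles on $X$ modulo divisors of rational functions on integral closed
substacks. A bundle stack is a stack $h^1/h^0(Q\bul)$, where $Q\bul$ is perfect
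of amplitude $[0,1]$ (see \cite[\S2]{BF}); its rank is its relative dimension.
Ranks and relative dimensions are taken to be constant, by working on one
connected component at a time.

\section{Cycle complexes of bundle stacks}

This section contains general facts in which cosections play no role.

For a separated scheme $X$ of finite type over a field, let
$$C_k(X,n)=\bigoplus_{x\in X,\ \dim\overline{\{x\}}=k+n}K^M_n(\kappa(x))\otimes\QQ .$$
Residue maps give a differential $d:C_k(X,n)\to C_k(X,n-1)$, which for $n=1$
takes a rational function to its divisor. We write $C(X)$ for the complex and
$A_k(X,n)$ for its homology, so that $A_k(X,0)=A_kX$. The complex depends only
on $X_{\mathrm{red}}$. We quote the following from
\cite[\S\S3--5 and Proposition 8.6]{Rost}.

\begin{enumerate}
\item[(R1)] Flat pull-back and proper push-forward are functorial chain maps,
and they commute in Cartesian squares. If $h$ is finite \'etale of degree $m$,
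then $h_*h^*=m$.
\item[(R2)] Left multiplication by a unit $f$ on $X$ is a map
$\{f\}:C_{k+1}(X,n)\to C_k(X,n+1)$. It commutes with pull-back and push-forward,
and anticommutes with $d$ and with any $\{g\}$.
\item[(R3)] If $Y\subset X$ is closed, then $C(X)=C(Y)\oplus C(X\setminus Y)$ as
groups, and $C(Y)$ is a subcomplex with quotient $C(X\setminus Y)$. The component
$\partial:C(X\setminus Y)\to C(Y)$ of $d$ induces the connecting map of the long
exact homology sequence.
\item[(R4)] Pull-back to a vector bundle on $X$ is a quasi-isomorphism.
\end{enumerate}

For a closed $Y\subset X$ and a unit $f$ on $X\setminus Y$, we define a chain map
$$\dv_f=\partial\circ\{f\}:C_{k+1}(X\setminus Y,n)\lra C_k(Y,n).$$
It commutes with flat pull-back and proper push-forward. For $n=0$ it sends
$[B]$ to the divisor of $f$ on $\overline B$. If $(g,f):X\to X'\times\Ao$ is
smooth and $Y=\{f=0\}$, then
\begin{equation}\label{residue}
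\dv_f\circ(g|_{X\setminus Y})^*=(g|_Y)^*.
\end{equation}
Indeed, for $X=X'\times\Ao$ this says that the residue of $\{f,a_1,\dots,a_n\}$
along $f=0$ is $\{a_1,\dots,a_n\}$. The general case is the pull-back of this
one along $(g,f)$.

\begin{lemm}\label{descent}
For a smooth surjection of schemes $g:V'\to V$, the map $g^*$ identifies $C(V)$
with the equalizer of $p_1^*,p_2^*:C(V')\to C(V'\times_VV')$.
\end{lemm}

\begin{proof}
The groups and the maps are direct sums over the points of $V$, so we may take
$V=\spec K$ for a field $K$. For a torsor $h$ under a finite group $\Gamma$, (R1)
gives $h_*h^*=|\Gamma|$ and $h^*h_*=\sum_{\gamma\in\Gamma}\gamma^*$. Thus $h^*$
is an isomorphism onto the $\Gamma$-invariants. We may therefore make a finite
Galois extension of $K$ and assume that $V'$ has a rational point $w$.

Choose \'etale coordinates $t_1,\dots,t_e$ on a neighborhood of $w$, with $w$ as
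their only common zero. For a $K$-scheme $Y$, define $s:C(Y\times V')\to C(Y)$ by
restricting to this neighborhood and then, for $i=1,\dots,e$ in turn, restricting
to $t_i\ne0$ and applying $\dv_{t_i}$. The map $s$ commutes with flat pull-back
in $Y$, and $s\circ\mathrm{pr}_Y^*=\mathrm{id}$ by \eqref{residue}. Hence $g^*$
is injective. If $p_1^*\alpha=p_2^*\alpha$, then
$\alpha=s\,p_1^*\alpha=s\,(g\times\mathrm{id})^*\alpha=g^*s\alpha$.
\end{proof}

For a stack $X$, we define an element of $C_k(X,n)$ to be a family
$\alpha_V\in C_{k+e}(V,n)$, compatible with smooth pull-back and indexed by the
smooth morphisms $V\to X$ from affine schemes, where $e$ is the relative
dimension. By Lemma \ref{descent}, this is the same as a chain on one atlas that
satisfies the descent condition. For $n=0$ and $n=1$ we recover the cycles and
the rational equivalences on $X$, because reduced closed substacks and rational
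functions descend. Thus $A_k(X,0)=A_kX$ again.

The operations above and the decomposition in (R3) commute with smooth
pull-back. Therefore (R1)--(R3) and \eqref{residue} hold for stacks, where we
pull back along smooth morphisms and push forward along proper schematic ones.

\begin{lemm}\label{commute}
Let $Y$ and $Y'$ be closed in a stack $X$. Let $f$ be a unit on $X\setminus Y$
and $g$ a unit on $X\setminus Y'$. Then
$$\dv_f\dv_g=\dv_g\dv_f:A_{k+2}\bigl(X\setminus(Y\cup Y')\bigr)\lra A_k(Y\cap Y').$$
\end{lemm}

\begin{proof}
Let $\alpha$ be a closed chain on $X\setminus(Y\cup Y')$. On $X$, write
$d\alpha=\beta+\beta'+\gamma$, with terms supported on $Y\setminus Y'$,
$Y'\setminus Y$ and $Y\cap Y'$ respectively. From $d^2\alpha=0$ we get
$\partial\beta+\partial\beta'+d\gamma=0$. So the boundary maps $\partial_Y$ and
$\partial_{Y'}$ anticommute on homology. By (R2),
$\dv_f\dv_g=-\partial_Y\partial_{Y'}\{f\}\{g\}$. Exchanging $(Y,f)$ and $(Y',g)$
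changes the sign of this expression twice.
\end{proof}

\begin{lemm}\label{homotopy}
Let $\pi:\bE=h^1/h^0(Q\bul)\to\cM$ be a bundle stack of rank $r$ on a DM stack.
Then $\pi^*:A_k(\cM,n)\to A_{k+r}(\bE,n)$ is an isomorphism for all $k$ and $n$.
\end{lemm}

\begin{proof}
We may assume that $\cM$ is reduced. By (R3), the five lemma and noetherian
induction, it suffices to treat some nonempty open substack. So we may assume
that $h^1(Q\bul)$ is locally free and that $\cM=[X/\Gamma]$, with $X$ affine and
$\Gamma$ finite \cite[Corollaire 6.1.1]{LMB}. Then $C(\cM)\to C(\bE)$ is the
$\Gamma$-invariant part of $C(X)\to C(\bE|_X)$. Taking invariants is exact over
$\QQ$, so we may assume $\cM=X$.

Now $Q\bul$ is isomorphic to a complex of vector bundles $[Q^0\to Q^1]$ with zero
differential. For the atlas $Q^1\to\bE$, the two projections from
$Q^1\times_\bE Q^1=Q^1\times_XQ^0$ to $Q^1$ are equal. Hence $C(\bE)\to C(Q^1)$
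is an isomorphism, and (R4) finishes the proof.
\end{proof}

The ordinary Gysin map $s^!_\bE:A_{k+r}\bE\to A_k\cM$, in any of its
constructions, satisfies $s^!_\bE\pi^*=\mathrm{id}$. By Lemma \ref{homotopy} it
is the inverse of $\pi^*$.

\section{Localized Gysin maps as projections}

Let $\pi:\bE=h^1/h^0(Q\bul)\to\cM$ be as in Lemma \ref{homotopy}. A surjective
cosection of $\bE$ over an open $U\subset\cM$ is a surjection
$\si:h^1(Q\bul)|_U\to\cO_U$. It defines a function $\si$ on $\bE|_U$, and
$(\pi,\si):\bE|_U\to U\times\Ao$ is smooth. The zero locus of this function is a
bundle stack $\pi_\bG:\bG\to U$ of rank $r-1$, given locally by
$[Q^0\to\ker(Q^1\to\cO_U)]$. The stack $\bE(\si)$ is closed in $\bE$, and $\si$ is
a unit on its complement. Inside $\bE(\si)$, the substack $\bE|_{\cM(\si)}$ is
closed with complement $\bG$.

\begin{proof}[Proof of Proposition \ref{split}]
For every $n$, let $\theta$ be the composite
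$$\theta:\ A_{k+1}(U,n)\xrightarrow{\ \pi^*\ }
A_{k+r+1}\bigl(\bE\setminus\bE(\si),n\bigr)\xrightarrow{\ \dv_\si\ }
A_{k+r}(\bE(\si),n).$$
For $n=0$ this is the map described in the Introduction. Let $j:\bG\to\bE(\si)$
be the open inclusion. By \eqref{residue} we have $j^*\theta=\pi_\bG^*$, which
is an isomorphism for every $n$ by Lemma \ref{homotopy}. Consider the exact
sequence of (R3):
\begin{multline*}
A_{k+r}(\bE(\si),1)\xrightarrow{\ j^*\ }A_{k+r}(\bG,1)
\xrightarrow{\ \partial\ }A_{k+r}(\bE|_{\cM(\si)})\\
\lra A_{k+r}\bE(\si)\xrightarrow{\ j^*\ }A_{k+r}\bG\lra0 .
\end{multline*}
The case $n=1$ shows that the first $j^*$ is surjective, so $\partial=0$. The
case $n=0$ shows that $\theta\circ(\pi_\bG^*)^{-1}$ splits the remaining short
exact sequence. Finally, $\pi^*$ identifies $A_k\cM(\si)$ with
$A_{k+r}(\bE|_{\cM(\si)})$, again by Lemma \ref{homotopy}.
\end{proof}

\begin{defi}\label{gysin}
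The localized Gysin map $s^!_{\bE,\si}:A_{k+r}\bE(\si)\to A_k\cM(\si)$ is given
by
$$s^!_{\bE,\si}\bigl(\pi^*a+\theta(b)\bigr)=a .$$
\end{defi}

For a regular function $u$ on a stack $X$ and a class $\alpha\in A_*X$, we put
$u\cdot\alpha=\dv_u(\alpha|_{u\ne0})\in A_{*-1}(\{u=0\})$. This is the usual
intersection with a principal divisor \cite[\S2.3]{Fulton}. We use the letter
$\si$ also for pull-backs of $\si$.

\begin{lemm}\label{properties}
The localized Gysin map has the following properties.
\begin{enumerate}
\item For the inclusions $\iota:\cM(\si)\to\cM$ and
$\tilde\iota:\bE(\si)\to\bE$, we have
$\iota_*\circ s^!_{\bE,\si}=s^!_\bE\circ\tilde\iota_*$.
\item For a smooth surjective homomorphism $q:\bE'\to\bE$ of bundle stacks on
$\cM$, we have $s^!_{\bE',\si}\circ q^*=s^!_{\bE,\si}$.
\item For a regular function $u$ on $\cM$ with zero locus $\cM_0$, we have
$s^!_{\bE|_{\cM_0},\si}(u\cdot\alpha)=u\cdot s^!_{\bE,\si}(\alpha)$.
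\end{enumerate}
\end{lemm}

\begin{proof}
We evaluate on $\alpha=\pi^*a+\theta(b)$. For (1), $\tilde\iota_*\theta(b)=0$
because $\theta(b)$ is a combination of divisors of rational functions on
substacks of $\bE$. Thus $\tilde\iota_*\alpha=\pi^*\iota_*a$. For (2), $q^*$
commutes with $\dv_\si$, so $q^*\alpha$ has the same components $(a,b)$ as
$\alpha$. For (3), we have $u\cdot\pi^*a=\pi^*(u\cdot a)$. Lemma \ref{commute},
applied to $\bE(\si)$ and $\bE|_{\cM_0}$ in $\bE$, gives
$u\cdot\theta(b)=\theta(u\cdot b)$.
\end{proof}

\begin{exam}
Let $\cM$ be a variety and $\bE=\cM\times\Ao$. Let $\si$ be multiplication by a
unit $h$ on a nonempty open $U$. Then $\theta[U]=[\cM\times0]+\pi^*\dv(h)$, so
$s^!_{\bE,\si}[\cM\times0]=-\dv(h)$.
\end{exam}

\section{Reducing the cone along arcs}

Let $p:\cM\to\cS$ be a morphism from a DM stack to a smooth Artin stack of pure
dimension. The absolute case is $\cS=\spec\CC$. Let
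$\phi:E\bul\to L\bul_{\cM/\cS}$ be a perfect obstruction theory. It embeds the
relative intrinsic normal cone $\bc_\cM$ in $\bE=h^1/h^0((E\bul)^\vee)$
\cite{BF}. The relative obstruction sheaf is $\Ob_{\cM/\cS}=h^1((E\bul)^\vee)$.
The obstruction sheaf $\Ob_\cM$ is the cokernel of the map
$$h^0\bigl((p^*L\bul_\cS)^\vee\bigr)\lra\Ob_{\cM/\cS}$$
induced by $E\bul\to L\bul_{\cM/\cS}\to p^*L\bul_\cS[1]$. A surjection
$\si:\Ob_\cM|_U\to\cO_U$ thus gives a surjective cosection of $\bE|_U$.

\begin{prop}\label{reduce}
The cone $\bc_\cM$ is supported in $\bE(\si)$.
\end{prop}

\begin{proof}
The claim is \'etale local on $U$. So we may replace $\cM$ by a closed subscheme
$M$, with ideal $I$, of an affine scheme $V$ smooth over $\cS$, and assume $U=M$.
(Lift $p$ \'etale locally to a smooth chart of $\cS$, and take for $V$ the
product of this chart with an affine space.) Then
$$\bc_M=[C_{M/V}/T_{V/\cS}],\qquad
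\tau^{\ge-1}L\bul_{M/\cS}=[I/I^2\to\Omega_{V/\cS}|_M],$$
and $p^*L\bul_\cS=[\Omega_V|_M\to\Omega_{V/\cS}|_M]$ in degrees $0$ and $1$.

The dual sheaf of $\Ob_{M/\cS}$ is $h^{-1}(E\bul)$, so $\si$ is a section of
$h^{-1}(E\bul)$. Let $f\in I$ represent its image in
$h^{-1}(L\bul_{M/\cS})\subset I/I^2$. The function $\si$ on $\bE$ pulls back to
the linear function $f\bmod I^2$ on $C_{M/V}$. The further image of $\si$ in
$h^0(p^*L\bul_\cS)\subset\Omega_V|_M$ is $\pm df$. It vanishes because $\si$
factors through $\Ob_M$. Hence
\begin{equation}\label{df}
df\in I\cdot\Omega_V .
\end{equation}

The cone $C_{M/V}$ is the Cartier divisor $t=0$ in
$\widetilde V=\spec\cO_V[t,t^{-1}I]$, and our linear function is the restriction
of $f/t$. Let $v$ be a closed point of $C_{M/V}$. Since $\{t\ne0\}$ is dense in
$\widetilde V$, there is an arc $\gamma:\spec\CC[\![\xi]\!]\to\widetilde V$
centered at $v$ such that $\gamma^*t$ has finite order $n\ge1$. Then
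$\gamma^*I\subset(\xi^n)$. By \eqref{df}, the derivative of $\gamma^*f$ lies in
$(\xi^n)$. As $\gamma^*f$ has no constant term, it lies in $(\xi^{n+1})$.
Therefore $f/t$ vanishes at $v$.
\end{proof}

\section{Localized virtual cycles and their deformations}

We keep the notation of Section 4. Theorem \ref{main} is the combination of the
two theorems of this section.

\begin{theo}\label{exist}
There are unique classes $[\cM]\vloc\in A_*\cM(\si)$ and $b\in A_*U$ such that
$$[\bc_\cM]=\pi^*[\cM]\vloc+\theta(b)\quad\text{in }A_*\bE(\si).$$
Moreover $\iota_*[\cM]\vloc=[\cM]\vir$.
\end{theo}

\begin{proof}
Proposition \ref{reduce} shows that $[\bc_\cM]$ is a cycle on $\bE(\si)$, and
Proposition \ref{split} decomposes its class uniquely. Thus
$[\cM]\vloc=s^!_{\bE,\si}[\bc_\cM]$. By Lemma \ref{properties}(1), its
push-forward is $s^!_\bE[\bc_\cM]=[\cM]\vir$.
\end{proof}

Restricting to $U$ gives $[\bc_U]=\pi_\bG^*b$. So the other component $b$ is the
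reduced virtual cycle of $U$.

We turn to deformation invariance. Let $T$ be a smooth curve, $\tau:0\to T$ a
closed point, $\cN\to\cS\times T$ a morphism from a DM stack, and
$\cM=\cN\times_T0$. Suppose that $\cN/\cS$ and $\cM/\cS$ have compatible perfect
obstruction theories $\phi_\cN$ and $\phi$. This means that there is a morphism
of distinguished triangles
\begin{equation}\label{compatible}
\begin{CD}
F\bul|_\cM @>>> E\bul @>>> \cO_\cM[1] @>{+1}>>\\
@VV{\phi_\cN}V @VV{\phi}V @VV{\nu}V\\
L\bul_{\cN/\cS}|_\cM @>>> L\bul_{\cM/\cS} @>>> L\bul_{\cM/\cN} @>{+1}>>
\end{CD}
\end{equation}
in which $\nu$ is the canonical map from $L\bul_{0/T}|_\cM\cong\cO_\cM[1]$. Let
$\cU\subset\cN$ be open and let $\si:\Ob_\cN|_\cU\to\cO_\cU$ be surjective.
Composing with the surjection $\Ob_\cM\to\Ob_\cN|_\cM$ gives a cosection over
$U=\cU\cap\cM$, also denoted by $\si$.

\begin{theo}\label{deform}
We have $\tau^![\cN]\vloc=[\cM]\vloc$ in $A_*\cM(\si)$.
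\end{theo}

Our constructions commute with restriction to open substacks. So we may shrink
$T$ and assume that $0$ is cut out by a function $u$ which induces the given
trivialization of $L\bul_{0/T}$. Then $\tau^!\alpha=u\cdot\alpha$. Let
$\bF=h^1/h^0((F\bul)^\vee)$. By \cite[Proposition 2.7]{BF}, the top row of
\eqref{compatible} gives a short exact sequence
$\Ao_\cM\to\bE\to\bF|_\cM$ of bundle stacks. Thus $q:\bE\to\bF|_\cM$ is an
$\Ao$-torsor. Put $\bP=q^{-1}(\bc_\cN|_\cM)$. It contains $\bc_\cM$, by the left
square of \eqref{compatible}.

\begin{lemm}\label{cones}
We have $[\bc_\cM]=q^*(u\cdot[\bc_\cN])$ in $A_*\bP$.
\end{lemm}

\begin{proof}
Map $\cN$ to $\cS'=\cS\times\Ao$ using $u$, and let $\bc'$ be the intrinsic
normal cone of $\cN/\cS'$. The base change map
$\epsilon:L\bul_{\cN/\cS'}|_\cM\to L\bul_{\cM/\cS}$ embeds $\bc_\cM$ in
$\bc'|_\cM$. We first show that
\begin{equation}\label{vistoli}
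[\bc_\cM]=u\cdot[\bc']\quad\text{in }A_*(\bc'|_\cM).
\end{equation}
Let $\cD\to\cS'\times\Ao$ be the deformation to the normal cone of $\cN\to\cS'$
(\cite[\S5.1]{Kr2}, \cite[Theorem 2.31]{Man}), and let $t$ be the last
coordinate. The stack $\cD$ is flat over the $t$-line, its fiber at $t=0$ is
$\bc'$, and the complement of this fiber is $\cS'\times\Gm$. A chart $N\subset V$
of $\cN/\cS'$ with ideal $I$, as in Section 4, gives a smooth chart
$\spec\cO_V[t,t^{-1}I]$ of $\cD$.

Let $\alpha$ be the fundamental class of $\{ut\ne0\}=\cS\times\Gm\times\Gm$. Then
$\dv_u\dv_t\alpha=u\cdot[\bc']$. In the other order,
$\dv_u\alpha=[\cS\times0\times\Gm]$. In the chart, the closure of this substack
is $\spec\cO_{V_0}[t,t^{-1}I\cO_{V_0}]$, where $V_0=\{u=0\}\subset V$. Its
divisor $t=0$ is the normal cone of $N\cap V_0$ in $V_0$. Hence
$\dv_t\dv_u\alpha=[\bc_\cM]$, and Lemma \ref{commute} gives \eqref{vistoli}.

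Next we identify $\bc'|_\cM$ with $\bP$. The map $\epsilon$ belongs to a morphism
of transitivity triangles
\begin{equation}\label{transitive}
\begin{CD}
L\bul_{\cN/\cS}|_\cM @>>> L\bul_{\cN/\cS'}|_\cM @>>> \cO_\cM[1] @>{+1}>>\\
@| @VV{\epsilon}V @VV{\nu}V\\
L\bul_{\cN/\cS}|_\cM @>>> L\bul_{\cM/\cS} @>>> L\bul_{\cM/\cN} @>{+1}>>
\end{CD}
\end{equation}
The bottom rows and the arrows $\nu$ of \eqref{compatible} and \eqref{transitive}
agree. So $\phi_\cN$ and $\mathrm{id}_{\cO_\cM[1]}$ commute with the connecting
maps of the two top rows. They therefore extend to a morphism of triangles
$(\phi_\cN,\psi,\mathrm{id})$, with $\psi:E\bul\to L\bul_{\cN/\cS'}|_\cM$.

The projection $\bc'\to\bc_\cN$ is locally
$[C_{N/V}/T_{V/\cS'}]\to[C_{N/V}/T_{V/\cS}]$. It is an $\Ao$-torsor, and over
$\cM$ it is the torsor defined by the top row of \eqref{transitive}. Hence $\psi$
induces a morphism $\bc'|_\cM\to\bP$ of $\Ao$-torsors over $\bc_\cN|_\cM$, which
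must be an isomorphism. It carries $u\cdot[\bc']$ to $q^*(u\cdot[\bc_\cN])$. By
\eqref{vistoli}, the Lemma holds when $\bc_\cM$ is embedded in $\bP$ by
$\epsilon\psi$ instead of $\phi$.

Finally we compare the two embeddings. Both $\phi$ and $\epsilon\psi$ make
\eqref{compatible} commute. Hence so does
$$\phi_\lambda=(1-\lambda)\phi+\lambda\,\epsilon\psi$$
on $\cM\times\Ao$, where $\lambda$ is the coordinate of $\Ao$. The outer vertical
arrows of \eqref{compatible} are bijective on $h^0$ and surjective on $h^{-1}$,
so the same holds for $\phi_\lambda$ by the five lemma. By
\cite[Proposition 2.6]{BF}, $\phi_\lambda$ induces a closed embedding
$\bc_\cM\times\Ao\to\bE\times\Ao$. Its image lies in $\bP\times\Ao$, by the left
square of \eqref{compatible}. Its fibers at $\lambda=0$ and $\lambda=1$ are then
rationally equivalent in $\bP$: take the closure in $\bP\times\Po$ and push
forward the divisor of $\lambda/(\lambda-1)$.
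\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
By Proposition \ref{reduce}, $\bc_\cN$ is supported in $\bF(\si)$. So $\bP$ is
supported in $q^{-1}(\bF(\si)|_\cM)=\bE(\si)$, and the identity of Lemma
\ref{cones} holds in $A_*\bE(\si)$. Parts (2) and (3) of Lemma \ref{properties}
give
$$[\cM]\vloc=s^!_{\bE,\si}\,q^*(u\cdot[\bc_\cN])
=s^!_{\bF|_\cM,\si}(u\cdot[\bc_\cN])
=u\cdot s^!_{\bF,\si}[\bc_\cN]=\tau^![\cN]\vloc .$$
This proves Theorem \ref{deform}, and with it Theorem \ref{main}.
\end{proof}

\appendix
\section{Comparison with the blow-up construction}

We check that Definition \ref{gysin} takes the values prescribed in
\cite[\S\S2--3]{KL}, using the formulation for bundle stacks given in the proof
of \cite[Lemma 2.5]{CKL}.

Let $B\subset\bE(\si)$ be an integral closed substack. If $B$ lies over
$\cM(\si)$, both definitions give the ordinary Gysin map. Otherwise, Kiem and Li
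choose a proper morphism $\rho:X\to\cM$ from a variety such that $\rho^*\si$
extends to a surjection $\tilde\si:\rho^*\bE\to\cO_X(D)$. Here $D$ is a Cartier
divisor supported over $\cM(\si)$. Let $\widetilde\bG=\ker\tilde\si$ and let
$\tilde\rho:\rho^*\bE\to\bE$ be the projection. They also choose an integral
$\widetilde B\subset\widetilde\bG$ with $\tilde\rho_*[\widetilde B]=m[B]$ and
$m>0$. Their value on $[B]$ is the right-hand side of the following formula.

\begin{prop}
We have
$s^!_{\bE,\si}[B]=m^{-1}\rho_*\bigl(D\cdot s^!_{\widetilde\bG}[\widetilde B]\bigr)$
in $A_*\cM(\si)$.
\end{prop}

\begin{proof}
Proper push-forward commutes with $\pi^*$ and $\dv_\si$, hence with $\theta$, and
hence with the localized Gysin map. So we may assume $X=\cM$ and prove that
$s^!_{\bE,\si}=D\cdot s^!_{\widetilde\bG}$ on $A_*\widetilde\bG$. By Lemma
\ref{homotopy}, it suffices to test this on $[\widetilde\bG|_Y]$ for a subvariety
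$Y\subset X$.

Choose a nonzero rational section $\ell$ of $\cO_X(D)|_Y$, taking the canonical
section $1$ when $Y\not\subset|D|$. Then $\dv(\ell)$ represents $D\cdot[Y]$. The
rational function $\tilde\si/\ell$ on $\bE|_Y$ has divisor
$$[\widetilde\bG|_Y]-\pi^*\dv(\ell).$$
If $Y$ meets $U$, this divisor is $\theta[Y\cap U]$. If not, then
$\bE|_Y\subset\bE(\si)$ and the divisor is zero in $A_*\bE(\si)$. In both cases
$s^!_{\bE,\si}$ annihilates it. Therefore
$s^!_{\bE,\si}[\widetilde\bG|_Y]=D\cdot[Y]$.
\end{proof}

\end{document}
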